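\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\hyp{\mathcal H}
\def\hypbar{\overline{\mathcal H}}
\def\mbar{\overline{\mathcal M}}
\def\calo{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\fT{\mathfrak T}
\def\Pic{{\rm Pic}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The Picard group of the stack of stable pointed\\
hyperelliptic curves over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Building on work of Arsie and Vistoli \cite{arsivi}, of Gorchinskiy and Viviani \cite{gorvi}, and of Cornalba and Harris \cite{corhar}, Cornalba \cite{cor} determined over $\CC$ the Picard group of the stack $\hypbar_g$ of stable hyperelliptic curves of genus $g\ge2$. It is free of rank $g$. It is generated by the boundary classes and by one further class $\theta$ (his $\zeta$ for even $g$, his $\zeta'$ for odd $g$), with the one relation
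\begin{equation}\label{rel}
N\theta=\xi_{irr}+2\sum_{i=1}^{\lfloor\frac{g-1}{2}\rfloor}(i+1)(2i+1)\xi_i
+4\sum_{j=1}^{\lfloor\frac{g}{2}\rfloor}j(2j+1)\delta_j ,
\end{equation}
where $N=4g+2$ for even $g$ and $N=8g+4$ for odd $g$. The Hodge class is
\begin{equation}\label{hodge}
\lambda=\frac{gN}{8g+4}\,\theta-\sum_i\frac{i(i+1)}{2}\xi_i-\sum_j j^2\delta_j .
\end{equation}
Di Lorenzo and Pirisi \cite[Theorem B.1]{dlp} extended Cornalba's theorem to all fields of characteristic other than $2$. Less is known in characteristic $2$. Yamaki \cite{yamaki} proved the Cornalba--Harris relation modulo torsion. Bertin \cite{bertin} computed the Picard group of the open substack $\hyp_g$ of smooth curves, and pointed out that its compactification is no longer smooth. The geometric points of $\hypbar_g$ have been described by Maugeais \cite{maugeais} and by Schwegele \cite{schwegele}, who also describes the stack itself over $\ZZ[1/2]$. For curves with $n$ marked points, Scavia \cite{scavia} found the rational divisor class group of $\hypbar_{g,n}$ over $\CC$, and Landi \cite{landi} the Picard group of the open substack $\hyp_{g,n}$ in characteristic not dividing $2g+2$. In genus $2$, where $\hypbar_{2,n}=\mbar_{2,n}$, the Picard group is known over every base by work of Fringuelli and Viviani \cite{frivi}.

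Our purpose is to compute the integral Picard group of $\hypbar_{g,n}$ for every $g\ge2$, every $n\ge0$, and every base scheme (Theorem \ref{main}). In particular, Cornalba's presentation holds over $\ZZ$ and in characteristic $2$. Two kinds of singularities stand in the way. To control those in characteristic $2$, we give a modular description of $\hypbar_g$ over $\ZZ$, and deduce that it is a flat local complete intersection with normal fibers. The others occur in every characteristic: for $g\ge3$ and $n\ge2$ the stack $\hypbar_{g,n}$ is not $\QQ$-factorial, so that its Picard group has smaller rank than its class group, already over $\CC$.

\medskip
We first fix the notation and describe the covers we shall use. Let $\hypbar_g$ be the closure, with its reduced structure, of the locus of smooth hyperelliptic curves in the stack $\mbar_g$ over $\ZZ$. We put $\hypbar_{g,n}=\hypbar_g\times_{\mbar_g}\mbar_{g,n}$, so that $\hypbar_{g,n+1}$ is the universal curve over $\hypbar_{g,n}$ \cite{knudsen}. A superscript denotes base change, and $k$ always denotes an algebraically closed field.

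By a \textit{twisted curve} $\cP$ we mean an unmarked twisted curve in the sense of \cite{aov} whose coarse space $P$ has genus zero and whose stabilizers are trivial or equal to the group scheme $\mu_2$. Near a node, $\cP$ is either a curve $\alpha\beta=t$, with $t$ a function on the base, or the quotient stack of such a curve by $\mu_2$ acting with weight one on $\alpha$ and $\beta$. In the second case the node is \textit{twisted}. By \cite[\S2 and Appendix A]{aov}, twisted curves form an algebraic stack $\fT$, smooth of relative dimension $-3$ over $\ZZ$, in which the parameters $t$ cut out a relative normal crossings divisor. Over $k$, a twisted curve is determined up to isomorphism by $P$ and the set of twisted nodes. Pushforward from $\cP$ to $P$ is exact and commutes with base change. We write $\omega_{\cP}$ for the pullback of $\omega_P$.

A node divides a geometric fiber of $\cP$ into two \textit{sides}. The degree of a line bundle on a side is an integer exactly when the stabilizer of the node acts trivially on the bundle. Hence a line bundle of degree zero on all components of all fibers descends to $P$, and so comes from the base.

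Let $\cA$ be the stack of finite locally free morphisms of degree two
$$\pi:C\longrightarrow\cP$$
from a stable curve of genus $g$ to a twisted curve. We allow $\pi$ to be inseparable on some components. When $2$ is invertible, covers of this kind are a familiar tool; see \cite{acv,fedorchuk,pernice}. We set $\cF=\pi_*\calo_C$ and $L=(\det\cF)^{-1}$. Locally $\cF$ has a basis $1,z$ with
\begin{equation}\label{weier}
z^2-hz+f=0,
\end{equation}
and $b\mapsto{\rm Tr}(b)-b$ defines an involution $\sigma$ of $C$. The nodes of $C$ are of three kinds.

(i) A node above a smooth point of $\cP$ is the only point of its fiber. Each of its branches has degree one over $P$, so $\sigma$ exchanges them.

(ii) Above an untwisted node $\pi$ is \'etale, so that we get two nodes with the same parameter $t$, exchanged by $\sigma$. Indeed, if there were only one point in the fiber, it would be a node $xy=0$ whose branches are double covers of those of $P$. The fiber would then be the spectrum of $k[[x,y]]/(xy,x^2,y^2)$, which has length three.

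(iii) Above a twisted node, the equation (\ref{weier}) can be taken homogeneous for the $\ZZ/2$-grading defined by $\mu_2$. Since $C$ has no stabilizers, the odd elements generate the unit ideal in the algebra defined by (\ref{weier}). This forces $z$ to be an odd unit. The even elements
\begin{equation}\label{xy}
x=\alpha z,\qquad y=\beta/z
\end{equation}
are functions on $C$ with $xy=t$. The quotient of $\calo_C$ by $(x,y)$ is the even part of $\cF/(\alpha,\beta)\cF$, that is, the base ring modulo $t$. Thus there is exactly one point above the twisted node. It is a separating node with local equation $xy=t$, and $\sigma$ preserves its branches.

Let $\pi$ be a cover over $k$. The norm of a line bundle of multidegree zero on $C$ has multidegree zero on $\cP$, and is therefore trivial. Hence
\begin{equation}\label{minus}
\sigma\text{ acts as }-1\text{ on }\Pic^0(C).
\end{equation}
It follows that all separating nodes are of kind (iii). For if a separating node were of kind (i) or (ii), one of the two halves into which it divides $C$ would have no component in common with its image under $\sigma$. That half has positive genus, and this contradicts (\ref{minus}).

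Let $Z$ be a side of a node of $\cP$, and let $g_Z$ be the arithmetic genus of its preimage. Stability gives $g_Z\ge1$, and Riemann--Roch gives
\begin{equation}\label{deg}
\deg L=g+1,\qquad
\deg_ZL=\begin{cases}g_Z+1&\text{if the node is untwisted,}\\
g_Z+\frac12&\text{if the node is twisted.}\end{cases}
\end{equation}
An untwisted node is of \textit{type} $\Xi_i$ if the two genera are $i\le g-1-i$. A twisted node is of \textit{type} $\Delta_j$ if they are $j\le g-j$. Nodes of $C$ of kind (i) are of \textit{type} $\Xi_{irr}$. We denote by $\Xi_{irr}$, $\Xi_i$, $\Delta_j$ also the closed substacks of $\cA$ defined locally by the product of the parameters $t$ of the nodes of the given type. By the above, $\Delta_j$ is the pullback of the corresponding boundary divisor of $\mbar_g$, while the divisor of curves with a nonseparating node pulls back to $\Xi_{irr}+2\sum\Xi_i$.

The following result is the basis of all that follows. Its proof is postponed.

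\begin{prop}\label{structure}
The forgetful morphism $\cA\to\mbar_g$ is an isomorphism onto $\hypbar_g$. The stack $\hypbar_g$ is flat and a local complete intersection over $\ZZ$, of relative dimension $2g-1$. For every $k$, the fiber $\hypbar_g^k$ is normal and irreducible. The complement of $\hyp_g^k$ in it is the union of $\Xi_{irr}$, the $\Xi_i$ and the $\Delta_j$, which are reduced and irreducible Cartier divisors. The general member of $\Xi_{irr}$ is irreducible, and that of $\Xi_i$ or $\Delta_j$ has two components, both smooth.
\end{prop}

In particular, $\hypbar_g^k$ is also the reduced closure of the smooth hyperelliptic locus in $\mbar_g^k$. We write $\xi_{irr},\xi_i,\delta_j\in\Pic(\hypbar_g)$ for the classes of the boundary divisors.

We can now carry out over $\ZZ$ the construction of $\theta$ given in \cite{gorvi,cor}. For $2j<g$ and $2i<g-1$, let $G_j$ and $E_i$ be the Cartier divisors on the universal $\cP$ formed by the sides of smaller genus of the nodes of type $\Delta_j$ and $\Xi_i$. The contribution of one node has local equation $\alpha$ at that node, and $t$ elsewhere along the side. It has degree $-1/2$ on that side if the node is twisted, and $-1$ if it is not. Its total degree, and its degree on the sides of any other node, are zero. Since $\omega_{\cP}$ has degree $-1$ on every side, (\ref{deg}) shows that
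\begin{equation}\label{zeta}
\omega_{\cP}^{g+1}\otimes L^2\Big(-\sum(2g-4j)G_j-\sum(g-2i-1)E_i\Big)
\end{equation}
has degree zero on every fiber and every side, hence on every component. So it comes from $\hypbar_g$. For even $g$, we let $\theta$ be the resulting class. For odd $g$, we define $\theta$ in the same way after halving all exponents and coefficients in (\ref{zeta}). Over $\CC$ we have $\pi^*L=\calo(W)$ and $\omega_C=\pi^*\omega_{\cP}(W)$, where $W$ is the Weierstrass divisor, so that $\theta$ is the class appearing in (\ref{rel}).

Marked points bring in further classes. On the universal curve $\hypbar_{g,1}$, let $\epsilon_i$ be the class of $\pi^*E_i$. Let $\gamma$ be the class of $\pi^*(L\otimes\omega_{\cP}^{g/2})$ for even $g$, and of $\pi^*\omega_{\cP}^{-1}$ for odd $g$. On a smooth fiber, $\gamma$ is the $g^1_2$ in the first case and twice the $g^1_2$ in the second. We denote by $\gamma_a$ and $\epsilon_{i,a}$ the pullbacks of these classes under the map $\hypbar_{g,n}\to\hypbar_{g,1}$ which remembers the $a$-th point. Finally, $\Delta_{j,I}=\Delta_{g-j,I^c}$ is the pullback of the boundary divisor of $\mbar_{g,n}$ where a separating node cuts off a curve of genus $j$ carrying the points indexed by $I\subset\{1,\dots,n\}$. Here $|I|\ge2$ if $j=0$. Its class is $\delta_{j,I}$; for $n=0$ these classes are just the $\delta_j$.

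\begin{thm}\label{main}
Let $g\ge2$ and $n\ge0$. Let $\Lambda$ be the free abelian group on the symbols
$$
\theta,\qquad \xi_i\ \ \big(1\le i\le\tfrac{g-1}2\big),\qquad
\delta_{j,I},\qquad \gamma_a,\qquad
\epsilon_{i,a}\ \ \big(1\le i<\tfrac{g-1}2\big),
$$
where $1\le a\le n$ and each divisor $\Delta_{j,I}$ is counted once. Then, for every connected scheme $S$, the natural homomorphism
$$\Pic(S)\oplus\Lambda\longrightarrow\Pic(\hypbar_{g,n}^S)$$
is an isomorphism. The rank of $\Lambda$ is $g$ for $n=0$, and for $n\ge1$ it is
$$\Big\lfloor\frac{g+1}2\Big\rfloor+n\Big\lfloor\frac g2\Big\rfloor+(g+1)2^{n-1}-n-1 .$$
\end{thm}

The theorem rests on two lemmas, which are proved at the end of the paper.

\begin{lemma}\label{fields}
For every $k$, the map $\Lambda\to\Pic(\hypbar_{g,n}^k)$ is an isomorphism.
\end{lemma}

\begin{lemma}\label{vanishing}
If $k$ has positive characteristic, then $H^1(\hypbar_{g,n}^k,\calo)=0$.
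\end{lemma}

To deduce the theorem we use the Picard scheme, as is done for $\mbar_{g,n}$ in \cite{frivi}. The stack $\hypbar_{g,n}$ is proper and flat over $\ZZ$, with reduced and connected geometric fibers. The group $H^1(\hypbar_{g,n},\calo)$ is finitely generated \cite{olsson}, and divisible by every prime by Lemma \ref{vanishing}. So it is zero. Thus Lemma \ref{vanishing} holds in characteristic zero as well, and $H^0(\hypbar_{g,n}^R,\calo)=R$ for every ring $R$, by the universal coefficient formula. For a proper flat stack with this last property, Brochard \cite{brochard} has shown that the fppf Picard sheaf $\mathbf{Pic}$ is an algebraic space locally of finite type, and that the tangent space to a geometric fiber is the corresponding $H^1(\calo)$.

Hence $\mathbf{Pic}$ is unramified over $\ZZ$, and all its sections are open immersions. The homomorphism from the constant group scheme $\Lambda$ to $\mathbf{Pic}$ is therefore \'etale. It is bijective on geometric points by Lemma \ref{fields}, so it is an isomorphism. For connected $S$ we get an exact sequence
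$$0\to\Pic(S)\to\Pic(\hypbar_{g,n}^S)\to\mathbf{Pic}(S)=\Lambda ,$$
and our classes provide a section of the last map. This proves Theorem \ref{main}.

In particular $\Pic(\hypbar_g)\to\Pic(\hypbar_g^{\CC})$ is an isomorphism. Every relation proved in \cite{cor} over $\CC$ therefore holds over $\ZZ$, and we obtain the following.

\begin{cor}\label{relations}
Let $S$ be any connected scheme. The relations (\ref{rel}) and (\ref{hodge}), and the Cornalba--Harris relation
$$
(8g+4)\lambda=g\xi_{irr}+2\sum_i(i+1)(g-i)\xi_i+4\sum_jj(g-j)\delta_j ,
$$
hold in $\Pic(\hypbar_g^S)$. The last one remains true after division by $\gcd(g,4)$. The group $\Pic(\hypbar_g^S)/\Pic(S)$ is generated by $\theta$ and the boundary classes, and all relations among them are multiples of (\ref{rel}).
\end{cor}

It remains to prove Proposition \ref{structure} and the two lemmas. All three proofs use the open substack $\cU\subset\cA^k$ where $\cP$ is smooth, which we describe following \cite{arsivi} and \cite{bertin}. Let
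$$V=H^0(\PP^1_k,\calo(g+1))\oplus H^0(\PP^1_k,\calo(2g+2)).$$
A point $(h,f)\in V$ defines, by (\ref{weier}), a curve in the total space of $\calo(g+1)$. Let $V^\circ$ be the open set where this curve is at worst nodal. Such a curve is stable, its dualizing sheaf being the pullback of $\calo(g-1)$. Since $H^1(\PP^1,\calo(g+1))=0$, we have
$$\cU=[V^\circ/\Gamma],\qquad
\Gamma=H^0(\PP^1,\calo(g+1))\rtimes({\rm GL}_2/\mu_{g+1}).$$
Here the first factor translates $z$, and the second is the automorphism group of $(\PP^1,\calo(g+1))$. The group $\Gamma$ is smooth and connected of dimension $g+6$, while $\dim V=3g+5$. The subgroup $\mathbb G_m={\rm Aut}(L)$ acts on $z,h,f$ with weights $1,1,2$.

Let $s$ be an affine coordinate on $\PP^1$. The curve is singular at $(s,z)$ exactly when
$$h(s)=2z,\qquad f(s)=z^2,\qquad f'(s)=zh'(s).$$
In every characteristic, and for every $g\ge1$, these are three independent affine conditions on $(h,f)$. So the pairs consisting of a curve and a singular point form an irreducible variety of dimension $\dim V-1$. The singularity is generically a node, as $z^2-sz+s^3$ shows. Two distinct singular points lie over distinct points of $\PP^1$, and impose six independent conditions. Therefore the singular curves form an irreducible hypersurface whose general member has exactly one node, and
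\begin{equation}\label{codim}
V\setminus V^\circ\text{ has codimension at least two in }V.
\end{equation}
The total space of the family over $V$ is an affine bundle over the total space of $\calo(g+1)$, hence smooth. Thus the parameter of a node has nonzero differential, and $\Xi_{irr}\cap\cU$ is reduced and irreducible. Its general member is irreducible, because a node of kind (i) does not separate.

\medskip
\noindent\textit{Proof of Proposition \ref{structure}}. We first count local equations for $\cA$. Next we show that $\cA\to\mbar_g$ is a monomorphism, and use this to bound dimensions. Finally we prove that the morphism is proper.

It is classical that an algebra structure on a rank two bundle $\cF$ is the same as a section $\iota$ of $\cF$ together with a quadratic form $\nu\in H^0(\Sym^2\cF^\vee)$ such that $\nu(\iota)=1$. These are the unit and the norm. In a local basis $\iota,z$, the form $\nu(a\iota+bz)=a^2+hab+fb^2$ corresponds to (\ref{weier}).

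Let $\cB$ be the stack of pairs $(\cP,\cF)$, where $\cF$ is a rank two bundle with $\chi(\cF)=1-g$. It is algebraic and locally of finite type, being open in a stack of maps from a proper flat stack to $B{\rm GL}_2$ \cite[Theorem 1.2]{hr}. It is smooth over $\fT$, since $H^2$ vanishes on twisted curves. Euler characteristics are locally constant on $\cB$, so they can be computed where $\cP=\PP^1$. This gives $\chi(\mathcal End\,\cF)=4$ and $\chi(\Sym^2\cF^\vee)=3g+6$. In particular $\cB$ has relative dimension $-7$ over $\ZZ$.

Locally on $\cB$, the cohomology of $\cF\oplus\Sym^2\cF^\vee$ is computed, compatibly with base change, by a map of vector bundles $K^0\to K^1$. The condition $\nu(\iota)=1$ is a single equation, because functions on $\cP$ come from the base. The conditions that the cover have no stabilizers and be a stable curve are open. Hence $\cA$ is algebraic, and locally it is open in the zero locus of ${\rm rk}\,K^1+1$ functions on the total space of $K^0$. This total space is smooth over $\ZZ$, and its relative dimension exceeds the number of equations by
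\begin{equation}\label{vdim}
-7+(1-g)+(3g+6)-1=2g-1 .
\end{equation}

To see that $\cA\to\mbar_g$ is a monomorphism, it suffices to show that each nonempty geometric fiber is a single reduced point without automorphisms. So let $C_0$ be a stable curve over $k$, let $R$ be a finite local $k$-algebra, and put $C=C_0\times\Spec R$. We must show that a cover $\pi:C\to\cP$ over $R$ is unique up to a unique isomorphism.

The automorphism group of a stable curve acts faithfully on $\Pic^0$, and its automorphism scheme is unramified \cite[Theorems 1.13 and 1.11]{dm}. By (\ref{minus}), the involution $\sigma$ is therefore independent of $\pi$. Now $\cP$ is the quotient of $C$ by the finite flat groupoid $\cR=C\times_{\cP}C$, and we shall recover $\cR$ from $\sigma$. For a function $b$ we write $b_1,b_2$ for its two pullbacks to $\cR$. We regard $\calo_{\cR}$ as a locally free $\calo_C$-algebra through the first projection.

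Let $\jmath:U\to C$ be the inclusion of the smooth locus. The part $\cR_U$ of $\cR$ above $U$ is a relative Cartier divisor of degree two in $U\times_RU$, containing the diagonal. It is thus the sum of the diagonal and of the graph of a morphism. Taking traces shows that this morphism is $\sigma$. So $\cR_U$ is independent of $\pi$. We claim that the subsheaf $\calo_{\cR}\subset\jmath_*\calo_{\cR_U}$ is also independent of $\pi$. Away from the separating nodes this is clear: there $\cP$ is a scheme, and $\calo_{\cR}$ is generated by the $b_2$, with $b$ regular on a $\sigma$-invariant open set.

At a separating node $q$ we use the notation of (iii), over the henselian local ring. Here $t=0$, as the deformation is trivial. Taking even parts, we find that $\calo_{\cR}$ has the basis $1,\rho$, where
$$\rho=z_2/z_1,\qquad x_2=\rho x_1,\qquad y_2=y_1/\rho .$$
Choose, independently of $\pi$, generators $x',y'\in\calo_{C_0,q}$ of the ideals of the two components through $q$. Let $\rho'$ be the function on $\cR_U$, near $q$, which equals $x'_2/x'_1$ on the branch $y'=0$ and $y'_1/y'_2$ on the branch $x'=0$. After exchanging $\alpha$ and $\beta$ if necessary, $x'=cx$ and $y'=c'y$ for units $c,c'$. There is a unit $w\equiv1\bmod(x,y)$ which equals $c/c(q)$ on the first branch and $c'(q)/c'$ on the second. Then $\rho'=\rho w_2/w_1$. This lies in $\calo_{\cR}$, and is congruent to $\rho$ modulo $(x_1,y_1)$. Hence $1,\rho'$ is a basis of $\calo_{\cR}$, and the claim follows.

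The structure maps of the groupoid are determined by their restrictions above $U$, by schematic density. So the groupoids of any two covers are uniquely isomorphic over $C$, as required.

We can now bound dimensions in $\cA^k$ by counting the moduli of $C$. Let $Q$ be a component of $P$ carrying $r_Q$ twisted and $e_Q$ untwisted nodes. Its reduced preimage $C_Q$ is a flat double cover of $Q\cong\PP^1$, of arithmetic genus $g_Q\ge-1$. It is given by an equation (\ref{weier}) with coefficients of degrees $g_Q+1$ and $2g_Q+2$. The curve $C$ is determined, up to finitely many choices, by these covers and the positions of the nodes on each $Q$.

If $C_Q\to Q$ is generically \'etale, the twisted nodes are among its finitely many branch points. The automorphism group of these data is finite by stability, so they depend on at most
$$(3g_Q+5)-(g_Q+6)+e_Q=2g_Q-1+e_Q$$
moduli. Otherwise $C_Q\to Q$ is purely inseparable. By (i) and (ii), $C_Q$ is then smooth and $e_Q=0$. So $C_Q\cong\PP^1$, stability gives $r_Q\ge3$, and there are $r_Q-3$ moduli. In both cases the number of moduli is at most
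$$2g_Q-1+e_Q+\max(0,r_Q+e_Q-2).$$
Suppose that the dual tree of $P$ has $v\ge2$ vertices, of which $\ell$ are leaves. Then $\sum(2g_Q+e_Q)=2g$ and $\sum\max(0,r_Q+e_Q-2)=\ell-2$. So the corresponding locus has dimension at most $2g-2-(v-\ell)$. This is $2g-2$ for $v=2$, and at most $2g-3$ for $v\ge3$.

As $\dim\cU=2g-1$, no fiber of $\cA$ has dimension greater than (\ref{vdim}). Our local equations therefore form a regular sequence on every fiber. Thus $\cA$ is flat and a local complete intersection over $\ZZ$, of pure relative dimension $2g-1$. Moreover $\cU$, and hence the locus of smooth curves, is dense in $\cA^k$, which is therefore irreducible.

If $\cP$ has at most two components, then $H^1(L)=H^1(L^2)=0$ by (\ref{deg}). Over an affine base we then have $\cF\cong\calo\oplus L^{-1}$, and the cover is given by sections $h$ of $L$ and $f$ of $L^2$. The data $L,h,f$ lift to any infinitesimal deformation of $\cP$, so $\cA\to\fT$ is smooth along this locus. Its complement in $\cA^k$ has codimension at least two. By Serre's criterion, $\cA^k$ is normal.

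The same smoothness shows that the Cartier divisors $\Xi_i$ and $\Delta_j$ are generically reduced, hence reduced. On the dense open part of any one of them where $\cP$ has two components, the pair $(\cP,L)$ is unique up to isomorphism, and $(h,f)$ varies in an open subset of a vector space. So these divisors are irreducible, if they are nonempty. In the count above, asking one of the two covers $C_Q$ to be singular lowers the dimension. Hence their general members have two smooth components. In particular they are not components of $\Xi_{irr}$, which is thus reduced and irreducible as well.

We turn to properness. Let $R$ be a complete discrete valuation ring with residue field $k$. Let $C$ be a stable curve over $R$ whose generic fiber is smooth and hyperelliptic. The involution $\sigma$ extends to $C$; put $P=C/\sigma$. It is known that $P$ is nodal \cite{raynaud}, but we need the explicit local picture. The map $C\to P$ is \'etale at points which are not fixed. Let $q$ be a fixed closed point of the special fiber, and let $B$ be its completed local ring, a normal domain.

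If $B=R[[x]]$, put $w=x\sigma(x)$. If $B=R[[x,y]]/(xy-t)$ and $\sigma$ exchanges the branches, put $w=x+\sigma(x)$. In both cases $B/(\mathfrak m_R,w)$ has length two. So $B$ is free of rank two over $R[[w]]$, and $R[[w]]=B^\sigma$ by normality.

In the remaining case $B=R[[x,y]]/(xy-t)$ and $\sigma$ preserves the branches. The divisor of $x$ is a multiple of one branch. Hence $\sigma(x)=cx$ and $\sigma(y)=y/c$ for a unit $c$. The invariants $u=cx^2$ and $v=y^2/c$ satisfy $uv=t^2$. The ring $B$ is finite of generic degree two over the normal ring $R[[u,v]]/(uv-t^2)$, which therefore equals $B^\sigma$.

Thus $P$ is nodal of genus zero, and $C\to P$ is flat except at points $q$ of the last kind. Such a point is a separating node, so its branches lie on different components, and we may choose $x,y$ in $\calo_{C,q}$. Then $u,v$ define an \'etale map from a neighborhood of the image of $q$ to $\Spec R[u,v]/(uv-t^2)$. Pull back along this map the stack
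$$\big[\Spec R[\alpha,\beta]/(\alpha\beta-t)\big/\mu_2\big],\qquad u=\alpha^2,\quad v=\beta^2 .$$
This changes $P$ only at the node. Doing so for every such $q$, we obtain a twisted curve $\cP$. The $\mu_2$-torsor $z^2=1/c$ on $C$, with $\alpha=x/z$ and $\beta=yz$, lifts $C\to P$ to a finite morphism $C\to\cP$. In the chart $\alpha\beta=t$, which is integral, the fiber over the closed point is the spectrum of $k[z]/(z^2-1/c(q))$. Its length is two, which is the generic degree. So the morphism is flat, and $C$ comes from $\cA(R)$.

It follows that $\cA$ maps bijectively onto $\hypbar_g$. The images of the quasi-compact open substacks of $\cA$ are constructible and cover $\hypbar_g$, so finitely many of them do. Hence $\cA$ is of finite type. The valuative criterion need only be checked when the generic point lands in a given dense open substack \cite[4.19]{dm}, so $\cA\to\mbar_g$ is proper. A proper monomorphism is a closed immersion, and $\cA$ is reduced; thus $\cA\cong\hypbar_g$. Finally, $\Xi_i$ and $\Delta_j$ are proper over $\ZZ$ and nonempty over $\CC$, so they meet every fiber.

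\hfill q.e.d.

\medskip
For Lemma \ref{fields} we need to know the line bundles on powers of the generic hyperelliptic curve, in genus one as well. The interpolation argument which begins the next proof is like the one used in \cite{landi}. For the endomorphisms of the generic Jacobian, compare \cite{mori}.

\begin{lemma}\label{generic}
Let $g\ge1$, let $K=k(V)$, and let $C$ be the generic curve (\ref{weier}) over $K$. Denote by $H$ the pullback of $\calo_{\PP^1}(1)$ to $C$. Let $K_m$ be the function field of $C^m$, and let $p_1,\dots,p_m\in C(K_m)$ be the tautological points. Then $H,p_1,\dots,p_m$ form a basis of $\Pic(C_{K_m})$. The pullbacks $H_a$ of $H$ and the diagonals form a basis of $\Pic(C^m)$.
\end{lemma}

\noindent\textit{Proof}. Suppose first that $m\le2$. Consider the variety of pairs $(h,f)$ together with $m+1$ points $(s_a,z_a)$ on the corresponding curve, the $s_a$ being finite and distinct. The conditions prescribe the values $f(s_a)$. So this variety is an affine bundle over an open subset of $\mathbb A^{2m+2}$, and its Picard group is trivial. Its generic fiber over $V$ is the complement in $C^{m+1}$ of the prime divisors $s_a=\infty$, $p_a=p_b$ and $p_a=\sigma p_b$. These therefore generate $\Pic(C^{m+1})$. The first has class $H_a$, and the classes of the other two add up to $H_a+H_b$. Restricting to the generic fiber over $C^m$, we see that $H,p_1,\dots,p_m$ generate $\Pic(C_{K_m})$.

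Let $J$ be the Jacobian of $C$. For any $m$, a class in $\Pic(C_{K_m})$ defines a morphism $C^m\to\mathbf{Pic}_{C/K}$. It thus induces a $K$-homomorphism $(\phi_1,\dots,\phi_m):J^m\to J$, which vanishes exactly when the morphism is constant. For the class $bH+\sum c_ap_a$ we have $\phi_a=c_a$, and this proves independence.

If $\phi\in{\rm End}_K(J)$, then $\phi(p_1-p_2)$ belongs to $J(K_2)$. This group equals $\Pic^0(C_{K_2})$, because $C$ has a $K_2$-point. By the case $m=2$, the endomorphism $\phi$ is an integer. So, for any $m$, subtracting a combination of the $p_a$ from a given class leaves a constant one, that is, an element of
$$\mathbf{Pic}_{C/K}(K)\subset\mathbf{Pic}_{C/K}(K_1)=\Pic(C_{K_1}).$$
By the case $m=1$, a constant class is a multiple of $H$. This proves the first assertion. The second follows by induction from the exact sequences
$$0\to\Pic(C^m)\to\Pic(C^{m+1})\to\Pic(C_{K_m})\to0 .$$

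\hfill q.e.d.

\medskip
\noindent\textit{Proof of Lemma \ref{fields}}. We work over $k$ and drop it from the notation. By (\ref{codim}), $V^\circ$ has trivial Picard group and only constant units. So $\Pic(\cU)$ is the character group of $\Gamma$, which consists of the $\det^a$ with $g+1$ dividing $2a$. The weight on ${\rm Aut}(L)$ identifies this group with $2\ZZ$ for even $g$, and with $\ZZ$ for odd $g$. By (\ref{zeta}), the weight of $\theta$ is $\pm2$ in the first case and $\pm1$ in the second. Hence
\begin{equation}\label{picU}
\Pic(\cU)=\ZZ\theta\cong\ZZ,\qquad H^0(\cU,\calo^\times)=k^\times .
\end{equation}
In particular $\theta$ generates $\Pic(\hyp_g)$. The complement of $\cU$ in the normal stack $\hypbar_g$ is the union of the prime Cartier divisors $\Xi_i$ and $\Delta_j$. So (\ref{picU}) proves the lemma for $n=0$.

Let $n\ge1$, put $X=\hypbar_{g,n}$, and let $\varphi:X\to\hypbar_g$ be the projection. It is a composition of families of nodal curves. Hence it is flat, proper and a local complete intersection, with reduced connected fibers, and $\varphi_*\calo=\calo$. In the fiber over a curve $C$, the configurations of distinct smooth points of $C$ are dense. Over $\hyp_g$ the map $\varphi$ is smooth, and its fibers are the Fulton--MacPherson spaces \cite{fm}. By Proposition \ref{structure} and Serre's criterion, $X$ is normal and irreducible.

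Let $F$ be the fiber of $\varphi$ over the generic curve $C/K$. The exceptional divisors of $F\to C^n$ are the $\Delta_{0,I}$ with $|I|\ge3$, and the proper transforms of the diagonals are those with $|I|=2$. By Lemma \ref{generic},
\begin{equation}\label{picF}
\text{the }H_a\text{ and the }\delta_{0,I}\text{ form a basis of }\Pic(F).
\end{equation}
The class $\gamma_a$ restricts to $H_a$ for even $g$, and to $2H_a$ for odd $g$. The generators of $\Lambda$ other than the $\gamma_a$ and the $\delta_{0,I}$ restrict to zero.

The pullbacks under $\varphi$ of the boundary divisors are reduced. Their components correspond to the ways of distributing the marked points among the components of a general member. Thus $\varphi^*\Xi_{irr}$ is prime, and the components of $\varphi^*\Delta_j$ are the Cartier divisors $\Delta_{j,I}$. The components of $\varphi^*\Xi_i$ are the Weil divisors $\Xi_{i,I}$, where $I$ is the set of points lying on a component of genus $i$. They are distinct, except that $\Xi_{i,I}=\Xi_{i,I^c}$ when $2i=g-1$. For $2i<g-1$, the class $\epsilon_{i,a}$ is that of $\sum_{I\ni a}\Xi_{i,I}$.

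Suppose that an element of $\Lambda$ is trivial on $X$. By (\ref{picF}) it does not involve the $\gamma_a$ or the $\delta_{0,I}$. Restricting to $\varphi^{-1}(\cU)$ and using (\ref{picU}), we see that it does not involve $\theta$. What remains is the divisor of a unit on $\varphi^{-1}(\cU)$, and such a unit is constant by (\ref{picU}). The divisors representing the remaining generators are linearly independent, by the description just given. So $\Lambda\to\Pic(X)$ is injective, and we regard $\Lambda$ as a subgroup of $\Pic(X)$. It contains $\varphi^*\Pic(\hypbar_g)$.

Now let $\mu\in\Pic(X)$, and let $m_a$ be the coefficient of $H_a$ in its restriction to $F$. If $g$ is odd, assume for the moment that all the $m_a$ are even. Modulo $\Lambda$ we can then make $\mu$ trivial on $F$. By the seesaw principle, its restriction to $\varphi^{-1}(\hyp_g)$ comes from $\hyp_g$. After subtracting a multiple of $\theta$, this restriction is trivial. Subtracting multiples of $\varphi^*\Xi_{irr}$ and of the $\Delta_{j,I}$, we may assume that $\mu$ is the class of a Cartier divisor $D$ supported on the $\Xi_{i,I}$. Fix $i$, and let $c(I)$ be the multiplicity of $D$ along $\Xi_{i,I}$.

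Take a general member $T\cup T'$ of $\Xi_i$, with $T$ of genus $i$ and with nodes $q,\sigma q$. Let $a,b$ be distinct indices not in $I$. Put the $a$-th point at $q$ and the $b$-th at $\sigma q$. Put the others at distinct smooth points, on $T$ if their index is in $I$ and on $T'$ if it is not. Since the $n$ points are distinct, $X$ is isomorphic near this configuration to the $n$-th fiber power of the universal curve. By (ii), it is therefore formally the product of a smooth germ and the cone
$$x_ay_a=x_by_b ,$$
where $x_a$ and $x_b$ vanish on $T$. The four planes
$$x_a=x_b=0,\qquad x_a=y_b=0,\qquad y_a=x_b=0,\qquad y_a=y_b=0$$
occur in $D$ with multiplicities $c(I\cup\{a,b\})$, $c(I\cup\{a\})$, $c(I\cup\{b\})$ and $c(I)$. The divisors of the coordinates show that the local classes of these planes are $\eta,-\eta,-\eta,\eta$. The class $\eta$ has infinite order, because the first and last planes meet only at the vertex. As $D$ is Cartier,
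\begin{equation}\label{affine}
c(I\cup\{a,b\})-c(I\cup\{a\})-c(I\cup\{b\})+c(I)=0 .
\end{equation}
These identities say that $c(I)=c(\emptyset)+\sum_{a\in I}c_a$ for suitable integers $c_a$. If $2i<g-1$, the part of $D$ above $\Xi_i$ thus has class $c(\emptyset)\xi_i+\sum c_a\epsilon_{i,a}$. If $2i=g-1$, we also have $c(I)=c(I^c)$. Taking $I=\emptyset$ and then $I=\{a\}$ gives $c_a=0$, so the class is $c(\emptyset)\xi_i$. Hence $\mu\in\Lambda$.

We must still show that the $m_a$ are even when $g$ is odd. By what has been proved, $2\mu\in\Lambda$, and the coefficient of $\gamma_a$ in $2\mu$ is $m_a$. Apply Lemma \ref{generic} in genus $(g-1)/2$, and let $T$ be the generic curve over the resulting field $K_1$, with its point $p_1$. Take a smooth double cover $T'$ of $\PP^1_k$ of the same genus. Glue $p_1$ and $\sigma p_1$ to a pair of distinct conjugate points of $T'$, and mark $n-1$ further points of $T'$ with the indices other than $a$. The resulting curve is a fiber, defined over $K_1$, of the map $X\to\hypbar_{g,n-1}$ which forgets the $a$-th point.

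Pull back the generators of $\Lambda$ along $T\to X$. The class $\gamma_a$ becomes $H$. Every other generator either comes from $\hypbar_{g,n-1}$, or is represented by a divisor which misses the image of $T$. So it becomes trivial. Therefore
$$2\mu|_T=m_aH\qquad\text{in }\ \Pic(T)=\ZZ H\oplus\ZZ p_1 ,$$
and $m_a$ is even.

\hfill q.e.d.

\medskip
For $g\ge3$ and $n\ge2$, no nonzero multiple of $\Xi_{1,\emptyset}$ satisfies (\ref{affine}). This is the failure of $\QQ$-factoriality mentioned at the beginning.

\medskip
\noindent\textit{Proof of Lemma \ref{vanishing}}. Let $p$ be the characteristic of $k$, which we again drop from the notation. Suppose first that $n=0$. Frobenius acts $p$-linearly on the finite-dimensional space $H^1(\hypbar_g,\calo)$. If this space is nonzero, it contains a nonzero class which is either killed or fixed by Frobenius. We exclude both possibilities by means of the action $(h,f)\mapsto(ch,c^2f)$ of $\mathbb G_m\subset\Gamma$ on $V$.

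A class killed by Frobenius is the coboundary of a global section $b$ of the \'etale sheaf $\calo/\calo^p$. Its differential $db$ pulls back to an invariant regular $1$-form on $V^\circ$, which extends to $V$ by (\ref{codim}). All weights on $V$ are positive, so this form is zero. Since $V^\circ\to\cU$ is smooth and surjective, $db$ vanishes on $\cU$. The local representatives of $b$ are then $p$-th powers of rational functions, and these functions are regular by normality. So $b=0$.

A nonzero class fixed by Frobenius comes from a connected $\ZZ/p$-torsor over $\hypbar_g$. By normality this torsor is irreducible, so it remains connected over $\cU$. As $\Gamma$ is connected, it remains connected over $V^\circ$. By (\ref{codim}) and purity of the branch locus it extends to $V$, where it has an equation $w^p-w=b$ with $b\in k[V]$. There is a unique choice of $b$ in which no monomial, the constant one included, is a $p$-th power. The isomorphism class of the torsor is invariant under $k^\times$, hence so is this $b$. The weights being positive, $b=0$, which contradicts connectedness.

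For $n>0$ we argue by induction, using the Leray spectral sequence of the curve $\hypbar_{g,n}\to\hypbar_{g,n-1}$. The first direct image of its structure sheaf is the pullback of the dual Hodge bundle $\mathbb E^\vee$ of $\hypbar_g$. The structure sheaf of $\hypbar_{g,n-1}$ pushes forward to that of $\hypbar_g$, so it suffices to show that $H^0(\hypbar_g,\mathbb E^\vee)=0$. By (\ref{weier}) and (\ref{codim}), the sections of the pullback of $\mathbb E^\vee$ to $V^\circ$ form the module
$$k[V]\otimes H^1(\PP^1,\calo(-g-1))\,z .$$
All weights of $\mathbb G_m$ in this module are positive, so it has no nonzero invariants. A section of $\mathbb E^\vee$ therefore vanishes on $\cU$, and hence on the integral stack $\hypbar_g$.

\hfill q.e.d.

\end{document}
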